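# Removing Popular Faces Is Hard on a Twisted Grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nooijer et al. showed that it is NP-complete to decide whether one extra curve can rid a curve arrangement of all popular faces, that is, of all faces that meet some curve more than once. We give a simpler proof. Our arrangements are square grids in which every line is replaced by a twisted pair of curves, so that all reasoning about popular faces reduces to one local check.

## 1 Introduction

A *curve arrangement* $\mathcal A$ is a finite family of curves inside a closed curve, the *frame*. Each curve is *closed*, or it is *open* and has both ends on the frame. Curves meet in finitely many points, each a proper crossing of two branches. The crossings cut the curves into *segments*, and the curves cut the inside of the frame into *faces*. A face is *popular* if two different segments on its boundary belong to one curve.

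An open or closed curve $\ell$ *resolves* $\mathcal A$ if $\mathcal A\cup\{\ell\}$ is an arrangement without popular faces. The problem *Nonogram 1-Resolution* (N1R) asks whether such a curve exists. The input is given as a plane graph whose edges are labeled with their curves.

**Nonograms.** The problem comes from the curved nonograms of van de Kerkhof et al. [4], picture puzzles whose clues are easiest to read when no face is popular. De Nooijer et al. [5] introduced N1R, proved it NP-complete, and gave a randomized algorithm that is fixed-parameter tractable in the number of popular faces. Brunck et al. [2] study the related task of removing popular faces by reconnecting curves at crossings.

**The earlier proof.** The only previous hardness proof we know is the one in [5], to whose arXiv version we refer. It starts from non-intersecting Eulerian cycles in plane graphs [1]. Curves of three shapes are assembled into three kinds of vertex gadgets, for degree 2, degree 4, and arbitrary larger even degree. These are joined by edge gadgets. Finally, all loose ends are routed in bundles across other gadgets to the frame, without creating unwanted popular faces.

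### 1.1 Results

We reprove that N1R is NP-complete [5, Theorem 1]. Like the original proof, ours uses only open input curves and covers both closed and open $\ell$. We do not revisit the algorithm of [5].

Section 2 shows how twists force $\ell$ to take prescribed steps in a square grid. Section 3 encodes Hamiltonian cycles by prescribed steps. The curves never leave the grid lines, so no bundles have to be routed, and there is no case distinction by degree. We rely on two standard results: the hardness of Hamiltonian cycle in cubic planar graphs, and the existence of orthogonal grid drawings.

Several ingredients have precedents. Observation 1 is essentially part of [5, Observation 1]; we include a proof. Our double twist has the same crossing pattern as the degree-2 gadget of [5]. Forced parts of a solution serve as obstacles in the large-degree gadget of [5], and in many hardness proofs for loop puzzles. The parity argument for a gadget with three exits is classical, see [3, 7].

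## 2 Resolving a twisted grid by adding a single curve

We begin with two constraints that hold in every arrangement.

**Observation 1.** *Let $\ell$ resolve $\mathcal A$, and let $F$ be a face of $\mathcal A$.*

1. *$F$ contains at most one segment of $\ell$.*
2. *If three distinct consecutive segments around $F$ belong to curves $\alpha,\beta,\alpha$, then $\ell$ crosses the middle one.*

*Proof.* (1) Take the pieces into which $\ell$ cuts $F$ as the nodes of a multigraph. Each segment of $\ell$ in $F$ gives an edge between the pieces on its two sides. This multigraph is connected. If it had two or more edges, some node would be incident to two different edges, and that piece would be popular.

(2) Otherwise, the piece along the middle segment would be incident to two segments of $\alpha$. ∎

**Twisted grids.** Two points of $\mathbb Z^2$ *touch* if their $L_\infty$-distance is 1. A *link* is a horizontal or vertical unit segment between two lattice points. A *tour* is a cyclic sequence of distinct lattice points in which consecutive points touch. Thus a tour may take diagonal steps as well as links.

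Let $R$ be a rectangle of lattice points, and let $P$ be a nonempty set of links in $R$, called *prescribed*. The unit squares centered at the points of $R$ are the *cells* of a square grid, whose outline we take as the frame. Each link in $R$ corresponds to the common side of two cells.

To obtain the arrangement $\mathcal A(R,P)$, replace every inner line of this grid by two curves that run close together from frame to frame. **Near the middle of each cell side, the two curves cross each other twice if the corresponding link is prescribed, and once otherwise** (Figure 1).

```
     | |     p     | |              | |       p       | |
α ---+-+----\ /----+-+--- β    α ---+-+---\ /---\ /---+-+--- α
     | |     X     | |              | |    X     X    | |
β ---+-+----/ \----+-+--- α    β ---+-+---/ \---/ \---+-+--- β
     | |     q     | |              | |       q       | |
            (a)                              (b)
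```
*Figure 1. The side between the cells of $p$ and $q$ when (a) $pq\notin P$ and (b) $pq\in P$.*

Every point of $R$ lies in its own *large* face. The other faces are *small*: a quadrilateral at each crossing of two inner grid lines, two thin triangles along each inner cell side, and a digon between these triangles if the link is prescribed.

No small face is popular. Around a large face, different cell sides contribute different curves. An inner side contributes the sequence $\alpha,\beta$, or the sequence $\alpha,\beta,\alpha$ if its link is prescribed. Hence two segments of one curve share a face only when they flank a digon in this way.

**Lemma 1.**

(a) *If some simple cycle of links in $R$ contains $P$, then a closed curve resolves $\mathcal A(R,P)$.*

(b) *If a closed curve resolves $\mathcal A(R,P)$, then some tour contains $P$.*

*Proof.* (a) Draw a simple closed curve $\ell$ through the large faces of the cycle. Pass from each to the next through the digon if there is one, and otherwise across one of the two thin triangles. Every visited face is cut by one arc that joins two different boundary segments. So each piece has one segment of $\ell$ and at most one part of each old segment. Two segments that flank a digon end up in different pieces, since $\ell$ enters the large face between them and leaves by another side of the cell. Thus no face is popular.

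(b) List the points of $R$ in the order in which $\ell$ visits their large faces. They are distinct by Observation 1(1). Consecutive points touch, because a walk through small faces only connects cells with a common corner. For $pq\in P$, Observation 1(2) applies to the large faces of both $p$ and $q$, so $\ell$ crosses both sides of the digon between them. Its only segment in this digon therefore leads directly from one of these large faces to the other. ∎

## 3 N1R is NP-complete

We first treat closed curves $\ell$, and turn to open curves at the end of the section. To avoid confusion, we call the faces of a plane graph *regions*.

### 3.1 Hamiltonian cycles and grid drawings

Garey, Johnson, and Tarjan [3] proved that the following problem is NP-complete.

**Problem 1.** Given a 3-connected cubic plane graph $G$, decide whether it has a Hamiltonian cycle.

Every region of such a graph is bounded by a cycle. We also use that every connected plane graph of maximum degree at most 4 has a *grid drawing* with the same regions: vertices are distinct lattice points, and edges are paths of links that meet only in common end vertices. Such a drawing, of polynomial width and height, can be computed in polynomial time [6].

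### 3.2 The reduction

We will draw $G$ in the grid and use prescribed links for two purposes: to make a tour visit every vertex, and to keep it from leaving the drawing.

**Vertex gadgets.** Replace each vertex of $G$ by a hexagon $x_1y_1x_2y_2x_3y_3$ with a center $z$ adjacent to $y_1,y_2,y_3$. Attach the three old edges to $x_1,x_2,x_3$ in their cyclic order, and *mark* the three edges $x_iy_i$ (Figure 2a). The resulting cubic plane graph $H$ has two properties, where indices are taken modulo 3.

- Every region is bounded by a cycle with a marked edge. Indeed, the new regions are the quadrilaterals $zy_{i-1}x_iy_i$, and each corner of an old region has become a path $x_iy_ix_{i+1}$.
- Any two of $x_1,x_2,x_3$ are joined within the gadget by a path through all three marked edges: take $x_1y_1x_2y_2zy_3x_3$ and shift the indices.

```
          |
   y3 --- x1 === y1
   ‖ \          / |      wall  --a'--b'--         --a'  b'--
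   ‖  '--- z --'  |                         →       |   |
   ‖       |      |      e     --a---b---         --a   b---
 - x3 --- y2 === x2 -

         (a)                               (b)
```
*Figure 2. (a) The vertex gadget, with marked edges doubled. (b) Splicing a wall into a marked edge $e$.*

**Walls.** Compute a grid drawing of $H$ and scale it by 4. The result $\Gamma$ is a union of *bars*, that is, axis-parallel segments of length 4 between points of $4\mathbb Z^2$.

For each region $f$, including the outer one, the points of $f$ at $L_\infty$-distance 1 from its boundary form a simple cycle of links that runs parallel to the boundary. We call it the *wall* of $f$. The walls are disjoint from each other and from $\Gamma$.

We splice each wall into a marked edge $e$ of its region (Figure 2b). Choose one of the two middle links $ab$ of a bar of $e$, and let $a'b'$ be the link of the wall next to it. Replace $ab$ and $a'b'$ by $aa'$ and $bb'$. If both regions at $e$ use $e$, they choose different links. Now $e$ makes a detour around the whole wall, and the edges of $H$ are still drawn as internally disjoint simple paths.

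Let $P$ consist of all links of the marked edges after these detours. Let $R$ be the bounding rectangle of the walls, enlarged by one row or column on each side.

Call a lattice point *blocked* if it is an inner point of a marked edge, detours included. Call it *free* if it lies on an unmarked edge; in particular, all vertices of $H$ are free. A point that touches a free point lies on $\Gamma$ or on a wall. This gives the following.

**Observation 2.** *Every point that touches a free point is free or blocked. Every blocked point is incident to two links of $P$.*

**Lemma 2.**

(a) *If $G$ is Hamiltonian, then some simple cycle of links in $R$ contains $P$.*

(b) *If some tour contains $P$, then $G$ is Hamiltonian.*

*Proof.* (a) The paths within the gadgets turn a Hamiltonian cycle of $G$ into a cycle of $H$ through all marked edges. Its drawing, with the detours, is the required cycle.

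(b) At a blocked point, both steps of the tour are links of $P$. By Observation 2, the tour therefore never leaves the free and blocked points, and each step outside $P$ joins two free points. As $\Gamma$ consists of bars, such a step either follows a link of an unmarked edge, or cuts the corner between two such links that meet at a point of $4\mathbb Z^2$.

On each edge of $H$ that comes from $G$, choose the midpoint of one bar as its *gate*. Deleting the gates splits the drawing, detours included, into one *part* for each vertex of $G$. Gates have distance 2 from $4\mathbb Z^2$, so a step that cuts a corner neither uses nor bypasses a gate. Hence the tour changes parts exactly when it passes a gate.

The tour visits every part, since every part contains links of $P$. It enters a part as often as it leaves it, so it passes a positive even number of the three gates of that part. This number must be two. Thus every part is visited exactly once, and the order of the visits is a Hamiltonian cycle of $G$. ∎

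**Theorem 1.** *N1R is NP-complete, whether $\ell$ is required to be closed, required to be open, or allowed to be either. This holds even if the frame is a rectangle, all input curves are open and without self-crossings, and every face has at most ten sides.*

*Proof.* By Observation 1(1), a resolving curve has at most one segment per face. So the labeled plane graph of $\mathcal A\cup\{\ell\}$ is a certificate of polynomial size, which can be checked face by face. Hence the problem is in NP.

The arrangement $\mathcal A(R,P)$ can be built from $G$ in polynomial time. Every point is incident to at most two prescribed links, so no face has more than $3+3+2+2=10$ sides. By Lemmas 1 and 2, a closed curve resolves $\mathcal A(R,P)$ if and only if $G$ is Hamiltonian. This settles the closed case.

*Adaptation to open curves.* Choose a horizontal link $pq\in P$ in the top row of the outer wall. Let $p',q'$ be the points directly above $p,q$; they lie in the top row of $R$. Obtain $P'$ from $P$ by replacing $pq$ with $pp'$ and $qq'$. The arrangement $\mathcal A(R,P')$ still obeys the restrictions in the theorem.

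If $G$ is Hamiltonian, make the same replacement in the cycle of Lemma 2(a). Draw $\ell$ along the resulting path, and extend it upward from $p'$ and $q'$ to the frame. The check in Lemma 1(a) is unchanged, so this open curve resolves $\mathcal A(R,P')$.

Conversely, let an open or closed curve resolve $\mathcal A(R,P')$. As in Lemma 1(b), it yields a sequence of distinct, consecutively touching points that contains $P'$. This sequence is cyclic, or it begins and ends on the border of $R$, where no point is free or blocked. Observation 2 also holds for $P'$. So $pp'$ and $qq'$ are the only steps by which the sequence enters or leaves the set of free and blocked points. Its visits to this set thus form a single stretch from $p$ to $q$. Closing this stretch with $pq$ gives a tour that contains $P$, and $G$ is Hamiltonian by Lemma 2(b). This settles the other two cases. ∎

## 4 Conclusion

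The hardness of N1R needs only one effect of popular faces: a double crossing of two curves can force one step of the new curve. Forced steps can then build their own walls, so the problem is hard even for arrangements drawn arbitrarily close to the grid of a classic nonogram.
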